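\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\fakeparagraph#1{\par\medskip\noindent\textbf{#1}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\etal}{\emph{et al.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Computing Minimum Additive Distortion Bijections onto the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Additive distortion measures how much a bijection between two metric spaces changes their distances.
We prove that minimizing it is strongly $\mathrm{NP}$-hard for two sets of $n$ points on the real line.
We then give a $(1+\delta)$-approximation algorithm for this problem that runs in $2^{O(1/\delta)}n^{O(1)}$ time, a dependence on $\delta$ that is optimal under the Exponential Time Hypothesis.
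This answers the question of Hall and Papadimitriou (2005) whether the factor $2$ can be beaten.
When an arbitrary metric is mapped onto $n$ given points of the line, we improve their factor $5$ to $2+\delta$ in polynomial time, and show that every factor below $2$ is $\mathrm{NP}$-hard to achieve.
\end{abstract}

\section{Introduction}

The \emph{additive distortion} of a bijection between two finite metric spaces is the largest amount by which it changes a distance.
It is a natural objective when two point patterns have to be matched one-to-one using only the distances inside each pattern~\cite{hp}.
Its minimum over all bijections is twice the bijective, or bottleneck, version of the Gromov-Hausdorff distance~\cite{schmiedl,majhi}, a distance widely used for comparing shapes~\cite{ms}.

The complexity of minimizing additive distortion has been unresolved even in one dimension.
Hall and Papadimitriou~\cite{hp} gave a $2$-approximation algorithm for two sets of points on the line, and asked whether a smaller factor is possible in polynomial time (see also~\cite{mvw}).
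They also gave a $5$-approximation algorithm for the case in which only the target lies on the line and the source is an arbitrary metric space.
To our knowledge, neither factor has been improved, and the problem for two sets on the line was not known to be $\mathrm{NP}$-hard.

\paragraph{Related work.}
Most results on low-distortion bijections concern multiplicative distortion.
Kenyon \etal~\cite{krs} find an optimal bijection between two sets on the line when the distortion is below $3+2\sqrt2$.
The problem is hard to approximate on the line when the distortion is large~\cite{hp}, and within a factor of $3$ in three dimensions~\cite{ps}.
Nayyeri and Raichel~\cite{nr} give algorithms parameterized by the distortion and the spread.
For additive distortion, Breitung \etal~\cite{bgp} rule out factors below $2$ between the vertex metrics of two trees.

H{\aa}stad \etal~\cite{hil} give a $2$-approximation algorithm for embedding a distance matrix into the line with minimum additive error.
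In their problem the positions of the points may be chosen freely.
In ours the positions are prescribed, and each must be used exactly once.

The Gromov-Hausdorff distance minimizes additive distortion over correspondences rather than bijections.
It is $\mathrm{NP}$-hard to approximate within a factor below $3$ for metric trees~\cite{afnsw}.
Majhi \etal~\cite{mvw} approximate it within $5/4$ on the line, and Majhi~\cite{majhi} within a constant factor in the plane.
These algorithms do not solve the bijective problem, whose optimum can be larger by an unbounded factor already on the line~\cite{majhi}.

\paragraph{Our results.}
We determine the approximability of both problems of Hall and Papadimitriou.
In Section~\ref{sec:hard} we prove that the problem for two sets on the line is strongly $\mathrm{NP}$-hard.
The same reduction shows that, under the Exponential Time Hypothesis (ETH), no algorithm achieves a factor $1+\delta$ in $2^{o(1/\delta)}n^{O(1)}$ time.
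For an arbitrary source metric we prove that every factor below $2$ is $\mathrm{NP}$-hard to achieve.

Our algorithms match these bounds.
We obtain a factor $1+\delta$ in $2^{O(1/\delta)}n^{9/2}\log n$ time for two sets on the line, and a factor $2+\delta$ in $n^{O(1/\delta^2)}$ time for an arbitrary source metric.

Both algorithms separate the geometric constraints from the requirement that the map be a bijection.
In Section~\ref{sec:covers} we construct a small family of relations between source and target.
Each relation has small distortion as a whole, and one of them contains an optimal bijection.
The relations are described by monotone staircases, which keeps their number small.
It then suffices to look for a perfect matching in each relation, as we do in Section~\ref{sec:alg}.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Additive Distortion.}
Let $(X,d)$ be a metric space with $n$ points, and let $T\subset\reals$ be a set of $n$ points.
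We call the instance a \emph{line instance} if $X\subset\reals$ and $d(x,x')=|x-x'|$.
A \emph{pair} is an element of $X\times T$.
For pairs $p=(x,s)$ and $p'=(x',s')$, and for a set $C$ of pairs, define
\[
\err(p,p')=\bigl|\,d(x,x')-|s-s'|\,\bigr|,
\qquad
\Dist(C)=\max_{p,p'\in C}\err(p,p'),
\]
with $\Dist(\emptyset)=0$.
We identify a bijection from $X$ to $T$ with its set of $n$ pairs, and we wish to compute
\[
\Delta(X,T)=\min\{\Dist(F)\mid F \text{ is a bijection from $X$ to $T$}\}.
\]
A \emph{$\rho$-approximation algorithm} returns a bijection of distortion at most $\rho\,\Delta(X,T)$.
Our hardness results hold even for estimating the value $\Delta(X,T)$.
Inputs are rational, running times count arithmetic operations, and $0<\delta\le1$ throughout.

\paragraph{The Exponential Time Hypothesis.}
The \emph{size} of a 3-CNF formula is its number of variables plus its number of clauses.
By the sparsification lemma~\cite{ipz}, ETH implies that for some constant $\gamma>0$, satisfiability of formulas of size $M$ cannot be decided in $O(2^{\gamma M})$ time.

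\fakeparagraph{Remark.}
Our reductions first produce multisets of integers, for which the definitions above also make sense.
Repeated points are removed as follows.
Fix $0<\theta<1$, number the points of a multiset from $0$ to $n-1$, and move the $j$-th point to the right by $j\theta/n$.
The points become distinct, and every distance changes by less than $\theta$.
Hence $\Delta$ changes by less than $\theta$ if we perturb $T$ alone, and by less than $2\theta$ if we perturb both sides of a line instance.

\section{Hardness of Approximation}
\label{sec:hard}

For line instances we reduce from the following problem, which we call \textsc{Vec-Sel}.
The input consists of vectors $a_1,\dots,a_N\in\{0,\dots,K\}^m$ with $K,m\ge1$, an integer $q$ with $1\le q<N$, and a vector $b\in\{0,\dots,qK\}^m$.
The question is whether some $I\subseteq\{1,\dots,N\}$ with $|I|=q$ satisfies $\sum_{i\in I}a_i\le b$ in every coordinate.

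\begin{lemma}
\label{lem:vecsel}
(i) \textsc{Vec-Sel} is $\mathrm{NP}$-hard for $K=1$.
(ii) For every fixed integer $\kappa\ge1$, a 3-CNF formula of size $M$ can be transformed in polynomial time into an equivalent instance of \textsc{Vec-Sel} with $N=4M$, $m=2\kappa$ and $K=6^{\lceil M/\kappa\rceil}$, the numbers being written in binary.
\end{lemma}
\begin{proof}
For (i), take a graph with $N$ vertices and $m$ edges.
Let $a_i$ be the incidence vector of the edges at vertex $i$, and let $b=(1,\dots,1)$.
The feasible sets $I$ are exactly the independent sets of size $q$.

For (ii), we start from the textbook reduction to \textsc{Subset Sum}~\cite{sipser}.
There is one coordinate for each variable and each clause.
Each literal gives a $0/1$ vector with ones at its variable and at the clauses containing it.
Each clause gives two copies of the unit vector at that clause.
The formula is satisfiable if and only if some of these $2M$ vectors add up to the target that is $1$ at every variable and $3$ at every clause.
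After adding $2M$ zero vectors, we may require that exactly $q=2M$ vectors are chosen.

Divide the coordinates into $\kappa$ blocks of at most $\lceil M/\kappa\rceil$ coordinates, and read each block as a number in base $6$.
Every coordinate sums to at most $5$ over all the vectors, so no carries occur.
The condition on a block is therefore a single equation $\sum_{i\in I}y_i=\tau$ with $0\le y_i,\tau<K$.
Since $|I|=q$, it is equivalent to the two inequalities $\sum_{i\in I}y_i\le\tau$ and $\sum_{i\in I}(K-y_i)\le qK-\tau$.
These give the $2\kappa$ coordinates of the instance.
\end{proof}

We now construct multisets $X$ and $T$ from an instance of \textsc{Vec-Sel}.
We use heavy clusters that a good bijection cannot split; the stars in the reduction of Agarwal \etal~\cite{afnsw} play a similar role.
Each coordinate of the vectors is assigned to a different distance from these clusters.

Write $a_{i,r}$ for the $r$-th coordinate of $a_i$, and put $a_{i,0}=b_0=0$.
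For $0\le r\le m$, let
\[
c_i(r)=rK+a_{i,r},\qquad \beta(r)=qrK+b_r .
\]
Both functions vanish at $0$ and are nondecreasing, because $0\le a_{i,r}\le K$ and $0\le b_r\le qK$.
Set
\[
L=2m+1,\qquad E=NL,\qquad W=N(m+1)K+1 .
\]

For each $i\in\{1,\dots,N\}$, the multiset $X$ contains $W$ copies of the point $iL$, called the $i$-th \emph{core}.
For each $r\in\{1,\dots,m\}$ it also contains $c_i(r)-c_i(r-1)$ copies of $iL+r$, called \emph{satellites} of that core.
Thus $c_i(r)$ satellites of the $i$-th core lie within distance $r$ of it.
All other cores and their satellites are at distance at least $m+1$ from it.
There are fewer than $W$ satellites in total, the diameter of $X$ is at most $E$, and $n=|X|=O(N^2mK)$.

The multiset $T$ contains $qW$ copies of $0$, called \emph{bottom} points.
Its other $n-qW$ points are \emph{top} points, and a top point at $E+r$ is said to have \emph{height} $r$.
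For each $r\in\{1,\dots,m\}$ there are $\beta(r)-\beta(r-1)$ top points of height $r$, and all remaining top points have height $m+1$.
This is well defined because $n-qW\ge W>\beta(m)$.
For $r\le m$, exactly $\beta(r)$ top points have height at most $r$.

\begin{lemma}
\label{lem:reduction}
If the instance of \textsc{Vec-Sel} has a solution, then $\Delta(X,T)\le E$.
Otherwise, $\Delta(X,T)\ge E+1$.
\end{lemma}
\begin{proof}
Consider a bijection $F$.
Let $B\subseteq X$ consist of the $qW$ points sent to the bottom, and for $x\notin B$ let $h(x)$ be the height of its image.
If two points of $X$ both go to the bottom or both go to the top, then their distance and the distance of their images lie in $[0,E]$.
Their error is therefore at most $E$.
If $x\notin B$ and $x'\in B$, their error is $E+h(x)-|x-x'|$, since $|x-x'|\le E$.
Hence $\Dist(F)\le E$ if and only if
\begin{equation}
\label{eq:height}
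h(x)\le |x-x'|\qquad\text{for all } x\notin B,\ x'\in B .
\end{equation}

Suppose $I$ is a solution, and let $B$ be the union of the cores indexed by $I$.
No point outside $B$ is at distance $0$ from $B$.
For $1\le r\le m$, the number of points outside $B$ within distance $r$ of $B$ is
\begin{equation}
\label{eq:count}
\sum_{i\in I}c_i(r)=qrK+\sum_{i\in I}a_{i,r},
\end{equation}
which is at most $\beta(r)$.
Sort the points outside $B$ by their distance to $B$, and match them to the top points in order of height.
A point at distance $r\le m$ from $B$ is among the first $\beta(r)$, so it receives a height of at most $r$.
Every other point is at distance at least $m+1$, which is the largest height.
Thus \eqref{eq:height} holds and $\Delta(X,T)\le E$.

Conversely, suppose $\Delta(X,T)<E+1$.
All coordinates are integers, so some bijection satisfies~\eqref{eq:height}.
Heights are positive, so each core is either contained in $B$ or disjoint from $B$.
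Since $|B|=qW$, the number of satellites in $B$ is a multiple of $W$, and hence is zero.
So $B$ is the union of $q$ cores, indexed by a set $I$.
By~\eqref{eq:height}, the points counted in~\eqref{eq:count} are sent to top points of height at most $r$.
There are only $\beta(r)=qrK+b_r$ of those, so $\sum_{i\in I}a_{i,r}\le b_r$ for every $r$.
\end{proof}

We now make the points distinct as in Section~\ref{sec:prelims}, with $\theta=1/16$.
The two cases of Lemma~\ref{lem:reduction} become $\Delta\le E+\frac18$ and $\Delta\ge E+\frac78$, and the ratio of these bounds exceeds $1+\frac1{2E}$.
Scaling by $16n$ makes all coordinates integers of magnitude $O(nE)$.

\begin{theorem}
\label{thm:hardline}
Computing $\Delta(X,T)$ for line instances is strongly $\mathrm{NP}$-hard.
Moreover, unless ETH fails, no algorithm approximates it within a factor $1+\delta$ in $2^{o(1/\delta)}n^{O(1)}$ time.
\end{theorem}
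\begin{proof}
For the instances of Lemma~\ref{lem:vecsel}(i), both $n$ and $E$ are polynomially bounded.
This proves the first claim.

Suppose an approximation algorithm runs in $2^{o(1/\delta)}n^{\lambda}$ time, where the constant $\lambda$ is large enough to cover the cost of our construction as well.
Let $\gamma$ be the constant from Section~\ref{sec:prelims}, and fix $\kappa$ so that $\lambda\log_2 6<\gamma\kappa/2$.
For a formula of size $M$, Lemma~\ref{lem:vecsel}(ii) and the construction give a line instance with
\[
E=4M(4\kappa+1)=O(M),\qquad n=O(M^2\,6^{M/\kappa}).
\]
Running the algorithm with $\delta=1/(2E)$ decides satisfiability in $2^{o(M)}\,2^{\gamma M/2}M^{O(1)}$ time, contradicting ETH.
\end{proof}

For general source metrics we reduce from \textsc{Balanced Biclique}.
Given a bipartite graph with sides $U$ and $V$ and an integer $k\ge1$, this problem asks for $k$ vertices of $U$ and $k$ vertices of $V$ that span a complete bipartite graph.
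It is $\mathrm{NP}$-complete~\cite[problem GT24]{gj}.
By adding isolated vertices, we may assume $|U|>|V|\ge k$.

Let $X=U\cup V$.
Distinct vertices on the same side are at distance $1$.
Vertices on opposite sides are at distance $4$ if they are adjacent, and at distance $5$ otherwise.
Every triangle either has three sides of length $1$, or one side of length $1$ and two sides with lengths in $\{4,5\}$.
So this is a metric.
Let $T$ consist of $|U|-k$ copies of $0$, $k$ copies of $1$, $k$ copies of $4$, and $|V|-k$ copies of $5$.

\begin{lemma}
\label{lem:biclique}
If the biclique exists, then $\Delta(X,T)\le1$.
Otherwise, $\Delta(X,T)\ge2$.
\end{lemma}
\begin{proof}
Given a biclique, send its vertices in $U$ to $1$ and its vertices in $V$ to $4$.
Send the rest of $U$ to $0$ and the rest of $V$ to $5$.
Two vertices on the same side have error at most $1$.
Two vertices on opposite sides have images at distance $3$, $4$ or $5$, and distance $3$ occurs only for adjacent vertices.
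So their error is also at most $1$.

Conversely, consider a bijection of distortion less than $2$.
The images of two vertices on the same side are at distance less than $3$.
Hence each side is mapped entirely into $\{0,1\}$ or entirely into $\{4,5\}$.
Comparing sizes shows that $U$ goes to $\{0,1\}$ and $V$ goes to $\{4,5\}$.
A vertex sent to $1$ and a vertex sent to $4$ must be at distance less than $5$, so they are adjacent.
The preimages of $1$ and $4$ thus form a biclique.
\end{proof}

Perturbing $T$ with a small constant $\theta$ turns the gap into $1+\theta$ versus $2-\theta$, which gives the following.

\begin{theorem}
\label{thm:hardmetric}
For every fixed $\rho<2$, it is $\mathrm{NP}$-hard to approximate $\Delta(X,T)$ within a factor $\rho$ when $X$ is an arbitrary metric space.
\end{theorem}

\section{Bijections and Low-Distortion Relations}
\label{sec:covers}

In this section we show that all bijections of small distortion are contained in a few relations of slightly larger distortion.
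Given $\eps>0$ and $\rho\ge1$, a family $\mathcal C$ of subsets of $X\times T$ is an \emph{$(\eps,\rho)$-cover} if
\begin{itemize}
\item[(i)] $\Dist(C)\le\rho\eps$ for every $C\in\mathcal C$, and
\item[(ii)] every bijection $F$ with $\Dist(F)\le\eps$ is contained in some $C\in\mathcal C$.
\end{itemize}
By scaling, we assume $\eps=1$.
Let $g$ be a positive integer and let $\eta=1/g$.

\fakeparagraph{Line instances.}
For a pair $p=(x,s)$, let $u(p)=s-x$ and $w(p)=s+x$.
The identity $\bigl||A|-|B|\bigr|=\min\{|A-B|,|A+B|\}$ gives
\begin{equation}
\label{eq:min}
\err(p,p')=\min\bigl\{|u(p)-u(p')|,\ |w(p)-w(p')|\bigr\}.
\end{equation}
This formula is unchanged if we exchange $u$ and $w$ or add constants to them.
We first show that, in these coordinates, a good bijection lies in a narrow strip apart from one region of bounded size.

\begin{lemma}
\label{lem:strip}
Let $\Dist(F)\le1$.
After possibly exchanging $u$ and $w$, there is a pair $o\in F$ such that
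\begin{itemize}
\item[(i)] $u(o)-3\le u(p)\le u(o)$ for all $p\in F$, and
\item[(ii)] if $p\in F$ and $|w(p)-w(o)|>2$, then $|u(p)-u(p')|\le1$ for all $p'\in F$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose the values of $u$ on $F$ span more than $2$.
By~\eqref{eq:min}, the two pairs with extreme values of $u$ differ by at most $1$ in $w$.
Every pair of $F$ differs by more than $1$ in $u$ from one of these two, and so differs from it by at most $1$ in $w$.
The values of $w$ on $F$ then span at most $3$.
So, after exchanging the coordinates if necessary, the values of $u$ on $F$ span at most $3$.

Let $o$ and $o'$ maximize and minimize $u$ on $F$.
Then (i) holds.
If $u(o)-u(o')\le1$, then (ii) is immediate.
Otherwise $|w(o)-w(o')|\le1$.
A pair $p\in F$ with $|w(p)-w(o)|>2$ then differs by more than $1$ in $w$ from both $o$ and $o'$.
So $u(p)$ is within $1$ of both $u(o)$ and $u(o')$, and hence of every value between them.
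\end{proof}

Let $\Gamma=\{0,-\eta,-2\eta,\dots,-3\}$.
A \emph{template} consists of
\begin{itemize}
\item a choice of whether to exchange $u$ and $w$, and a pair $o\in X\times T$, after which we shift the coordinates so that $u(o)=w(o)=0$;
\item a number $\ell\in\Gamma$;
\item a nondecreasing sequence $h_i\in\Gamma\cup\{-\infty\}$ and a nonincreasing sequence $\ell_i\in\Gamma\cup\{+\infty\}$, both indexed by the integers $-2g\le i\le 2g$.
\end{itemize}
The relation $C$ of the template consists of all pairs $p$ that satisfy the following conditions:
\begin{itemize}
\item[(a)] $\ell\le u(p)\le0$, and if $|w(p)|>2$, then $-1\le u(p)\le\ell+1+\eta$;
\item[(b)] for every $i$ with $w(p)\le i\eta$, we have $\ell_i\le u(p)\le h_i$;
\item[(c)] for every $i$ with $w(p)>i\eta+1$, we have $h_i-1-\eta\le u(p)\le\ell_i+1+\eta$.
\end{itemize}

\begin{lemma}
\label{lem:linecover}
The relations of all templates form a $(1,1+\eta)$-cover.
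There are $2^{O(g)}n^2$ of them, and each can be computed in $O(gn^2)$ time.
\end{lemma}
\begin{proof}
There are at most $2^{7g+2}$ monotone sequences of length $4g+1$ over $3g+2$ values.
This gives the count, and the time bound follows from the definition.

Let $C$ be the relation of a template, and let $p,p'\in C$ with $w(p)\le w(p')$.
If $w(p')-w(p)\le1+\eta$, then $\err(p,p')\le1+\eta$ by~\eqref{eq:min}.
Assume otherwise.
If $|w(p)|>2$, then (a) gives $u(p)\in[-1,\ell+1+\eta]$ and $u(p')\in[\ell,0]$, so $|u(p)-u(p')|\le1+\eta$.
If $|w(p)|\le2$, let $i$ be the least integer with $w(p)\le i\eta$.
Then $-2g\le i\le2g$ and $i\eta<w(p)+\eta$, so $w(p')>i\eta+1$.
Applying (b) to $p$ and (c) to $p'$, we get
\[
u(p)-1-\eta\ \le\ h_i-1-\eta\ \le\ u(p')\ \le\ \ell_i+1+\eta\ \le\ u(p)+1+\eta .
\]
Hence $\Dist(C)\le1+\eta$.

Now let $F$ be a bijection with $\Dist(F)\le1$.
Choose the coordinates and the pair $o$ as in Lemma~\ref{lem:strip}, so that $u$ takes values in $[-3,0]$ on $F$.
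Let $\ell$ be the minimum of $u$ on $F$, rounded down to $\Gamma$.
Put $F_i=\{p\in F\mid w(p)\le i\eta\}$.
Let $h_i$ be the maximum of $u$ on $F_i$ rounded up to $\Gamma$, and let $\ell_i$ be its minimum on $F_i$ rounded down to $\Gamma$.
If $F_i$ is empty, let $h_i=-\infty$ and $\ell_i=+\infty$.
The sets $F_i$ increase with $i$, so this defines a template.

Every $p\in F$ satisfies (a) by Lemma~\ref{lem:strip}, and satisfies (b) by definition.
For (c), suppose $w(p)>i\eta+1$.
Then $p$ differs by more than $1$ in $w$ from every pair of $F_i$.
So $u(p)$ is within $1$ of every value of $u$ on $F_i$, and rounding costs less than $\eta$.
If $F_i$ is empty, (c) imposes no condition.
Thus $F\subseteq C$.
\end{proof}

\fakeparagraph{Arbitrary source metrics.}
Translate $T$ so that its leftmost point is $0$.
As is usual for embeddings into the line~\cite{hil}, we guess the point $a\in X$ that is mapped there and measure distances from it.
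The \emph{offset} of a pair $p=(x,s)$ is
\[
e(p)=s-d(a,x).
\]
The offsets of a good bijection can range over an interval of length $2$, which is too coarse for our purpose.
The triangle inequality, however, limits how far they can drop from left to right.

\begin{lemma}
\label{lem:drop}
Let $\Dist(F)\le1$ and $(a,0)\in F$.
Then $|e(p)|\le1$ for all $p\in F$.
Moreover, if $p=(x,s)$ and $p'=(x',s')$ belong to $F$ and $s\le s'$, then $e(p')\ge e(p)-1$.
\end{lemma}
\begin{proof}
The first claim holds because $|e(p)|=\err(p,(a,0))$.
For the second,
\[
d(a,x')-d(a,x)\le d(x,x')\le s'-s+1,
\]
which rearranges to $e(p')\ge e(p)-1$.
\end{proof}

So every offset lies within $1$ of the running maximum of the offsets, and we guess this maximum approximately.
A \emph{staircase} is a nondecreasing function $\mu:T\to\{0,\eta,2\eta,\dots,1\}$.
A point of $T$ is a \emph{jump} of $\mu$ if $\mu$ is larger there than at the preceding point of $T$.
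There are at most $g$ jumps.
A point of $T$ is \emph{exposed} if it is within distance $3$ of a jump.
If $s$ is not exposed, then $\mu$ is constant on $T\cap[s-3,s+3]$.

For each staircase $\mu$, greedily choose a maximal set $Z_\mu$ of exposed points whose pairwise distances exceed $\eta$.
Every exposed point is within $\eta$ of a point of $Z_\mu$, and $|Z_\mu|\le g(6g+1)$.

A \emph{guess} consists of a point $a\in X$, a staircase $\mu$, and a map $z:Z_\mu\to X$.
Given a guess, let $C_0$ be the set of pairs $p=(x,s)$ such that
\begin{equation}
\label{eq:czero}
\mu(s)-1-\eta\le e(p)\le\mu(s)
\qquad\text{and}\qquad
\err\bigl(p,(z(t),t)\bigr)\le1\ \text{ for all } t\in Z_\mu .
\end{equation}
The relation of the guess is
\[
C=\bigl\{p\in C_0\ \bigm|\ \text{for every } y\in X \text{ there is } (y,t)\in C_0 \text{ with } \err(p,(y,t))\le1\bigr\}.
\]

\begin{lemma}
\label{lem:metriccover}
The relations of all guesses form a $(1,2+2\eta)$-cover.
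There are $n^{O(g^2)}$ of them, and each can be computed in $O(n^4)$ time.
\end{lemma}
\begin{proof}
There are $n$ choices of $a$, at most $(n+1)^g$ staircases, and at most $n^{g(6g+1)}$ maps $z$ for each staircase.
The time bound follows from $|Z_\mu|\le n$ and $|C_0|\le n^2$.

Let $C$ be the relation of a guess, and let $p=(x,s)$ and $p'=(x',s')$ belong to $C$.
We distinguish two cases.
\begin{itemize}
\item[(i)] $s$ is exposed.
Choose $t\in Z_\mu$ with $|s-t|\le\eta$.
Applying~\eqref{eq:czero} to $p$ gives $d(x,z(t))\le1+\eta$.
Applying it to $p'$ and using the triangle inequality in $X$ and in $\reals$, we get
\[
\err(p,p')\le d(x,z(t))+\err\bigl((z(t),t),p'\bigr)+|t-s|\le(1+\eta)+1+\eta .
\]
\item[(ii)] $s$ is not exposed.
Since $p'\in C$, there is a pair $p''=(x,s'')\in C_0$ with $\err(p',p'')\le1$.
The pairs $p$ and $p''$ have the same source point, so $s-s''=e(p)-e(p'')$.
All offsets in $C_0$ lie in $[-1-\eta,1]$, so $|s-s''|\le2+\eta\le3$.
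Therefore $\mu(s'')=\mu(s)$.
By~\eqref{eq:czero}, the offsets $e(p)$ and $e(p'')$ then lie in a common interval of length $1+\eta$.
This improves the bound to $|s-s''|\le1+\eta$, and
\[
\err(p,p')\le|s-s''|+\err(p'',p')\le2+\eta .
\]
\end{itemize}
Hence $\Dist(C)\le2+2\eta$.

Now let $F$ be a bijection with $\Dist(F)\le1$, and let $a$ be the preimage of $0$.
For $s\in T$, define
\[
\mu^*(s)=\max\{e(y,t)\mid(y,t)\in F,\ t\le s\}.
\]
This function is nondecreasing.
It takes values in $[0,1]$, by Lemma~\ref{lem:drop} and because $e(a,0)=0$.
Round it up to a multiple of $\eta$ to obtain a staircase $\mu$.
For $t\in Z_\mu$, let $z(t)$ be the preimage of $t$ under $F$.

For each $p=(x,s)\in F$, Lemma~\ref{lem:drop} gives $\mu^*(s)-1\le e(p)\le\mu^*(s)$.
This implies the first condition of~\eqref{eq:czero}.
The second holds because $(z(t),t)\in F$.
So $F\subseteq C_0$.
Finally, for any $p\in F$ and $y\in X$, the pair of $F$ containing $y$ is a witness for $p$ in the definition of $C$.
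Thus $F\subseteq C$.
\end{proof}

We take $g=\lceil1/\delta\rceil$ in Lemma~\ref{lem:linecover} and $g=\lceil2/\delta\rceil$ in Lemma~\ref{lem:metriccover}, and undo the scaling.

\begin{theorem}
\label{thm:covers}
For every $\eps>0$, a line instance has an $(\eps,1+\delta)$-cover with $2^{O(1/\delta)}n^2$ members, which can be listed in $2^{O(1/\delta)}n^4$ time.
An arbitrary instance has an $(\eps,2+\delta)$-cover that can be listed in $n^{O(1/\delta^2)}$ time.
\end{theorem}

\section{Computing the Additive Distortion}
\label{sec:alg}

Let $\rho=1+\delta$ for line instances and $\rho=2+\delta$ for arbitrary instances, and write $\Delta=\Delta(X,T)$.
We turn Theorem~\ref{thm:covers} into a $\rho$-approximation algorithm by a standard search over the possible values of $\Delta$.

\fakeparagraph{Candidate values.}
The set $\Lambda=\{\err(p,p')\mid p,p'\in X\times T\}$ contains $0$ and $\Delta$.
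It has $O(n^4)$ elements and can be sorted in $O(n^4\log n)$ time.

We test separately whether $\Delta=0$.
For each $a\in X$, we sort $X$ by distance from $a$ and match it to $T$ from left to right.
If an isometry exists, it is found when $a$ is the preimage of the leftmost point of $T$.
From now on we assume $\Delta>0$.

\fakeparagraph{Decision procedure.}
Given $\eps>0$, we list the $(\eps,\rho)$-cover of Theorem~\ref{thm:covers}.
We regard each member as a bipartite graph between $X$ and $T$, and search it for a perfect matching in $O(n^{5/2})$ time~\cite{hk}.
We return the first perfect matching found, and report failure if there is none.

\begin{lemma}
\label{lem:decision}
Any bijection returned by the procedure has distortion at most $\rho\eps$.
If the procedure fails, then $\Delta>\eps$.
\end{lemma}
\begin{proof}
A bijection contained in a member $C$ of the cover has distortion at most $\Dist(C)\le\rho\eps$.
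If $\Delta\le\eps$, then some member contains an optimal bijection, and so has a perfect matching.
\end{proof}

\fakeparagraph{Putting it together.}
We run a binary search on $\Lambda$.
It maintains values $\eps^-<\eps^+$ such that $\Delta>\eps^-$ and the procedure succeeds at $\eps^+$.
Initially $\eps^-=0$ and $\eps^+=\max\Lambda$.
We call the procedure at the median candidate between them.
That candidate replaces $\eps^+$ on success and $\eps^-$ on failure, which preserves the invariant by Lemma~\ref{lem:decision}.

After $O(\log n)$ calls, $\eps^-$ and $\eps^+$ are consecutive in $\Lambda$.
Since $\Delta\in\Lambda$ and $\Delta>\eps^-$, we have $\eps^+\le\Delta$.
The bijection found at $\eps^+$ therefore has distortion at most $\rho\Delta$.
One call takes $2^{O(1/\delta)}n^{9/2}$ time for a line instance and $n^{O(1/\delta^2)}$ time in general.
We obtain the following.

\begin{theorem}
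\label{thm:line}
Given two sets of $n$ points on the line and $0<\delta\le1$, a bijection whose additive distortion is at most $1+\delta$ times the minimum can be computed in $2^{O(1/\delta)}n^{9/2}\log n$ time.
\end{theorem}

\begin{theorem}
\label{thm:metric}
Given a metric space with $n$ points, a set of $n$ points on the line, and $0<\delta\le1$, a bijection whose additive distortion is at most $2+\delta$ times the minimum can be computed in $n^{O(1/\delta^2)}$ time.
\end{theorem}

Together with Theorems~\ref{thm:hardline} and~\ref{thm:hardmetric}, these results give:

\begin{corollary}
Assume $\mathrm{P}\ne\mathrm{NP}$.
Minimum additive distortion between two sets on the line has a polynomial-time approximation scheme, but no fully polynomial one.
For bijections from an arbitrary metric space onto a set on the line, the infimum of the ratios achievable in polynomial time is exactly~$2$.
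\end{corollary}

\section{Conclusion}

We have determined how well minimum additive distortion bijections onto the line can be approximated, both when the source lies on the line and when it is an arbitrary metric space.
Some finer questions remain.
We do not know whether the ratio $2$ itself is attainable for arbitrary metrics, or whether the exponent of $n$ in Theorem~\ref{thm:metric} can be made independent of $\delta$.
It would also be interesting to extend the covers of Section~\ref{sec:covers} to targets that lie on a circle or on a tree with few leaves.

\end{document}
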